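\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cochar}{cochar}
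\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Exact conditions for the existence of elliptic stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov proved that attractive line bundles on equivariant elliptic cohomology have unique stable envelopes. We find a necessary and sufficient condition for an arbitrary line bundle to have a unique stable envelope. It is strictly weaker than attractivity. We also determine which degrees are realized by line bundles, and so characterize the torus actions that admit an attractive one.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

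\subsection{Stable envelopes}

\subsubsection{}
Let a torus $\bT$ act on a smooth variety $\bX$, and let $\bA\subset\bT$ be a subtorus. The attracting manifold of a component of $\bX^\bA$ is usually not closed, so it defines a cohomology class only on an open part of $\bX$. A stable envelope is a distinguished extension of this class. Stable envelopes were introduced by Maulik and Okounkov \cite{MO}, and in elliptic cohomology by Aganagic and Okounkov \cite{AO}.

In the elliptic theory, the extension is sought among the sections of a line bundle $\cS$ on the scheme $\Ell_\bT(\bX)$, twisted by a generic K\"ahler parameter $z$. Whether it exists, and whether it is unique, depends on $\cS$.

\subsubsection{}
The main theorem of \cite{O} gives existence and uniqueness when $\cS$ is \emph{attractive}. This means that at every fixed component $P$ a certain form $d_P$ vanishes. The form $d_P$ is the degree of $\cS$ along $\bA$ minus the sum of the squares of the repelling weights.

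Attractive bundles have been obtained from polarizations \cite{AO,O} and from partial polarizations \cite{IMZ}. The theorem was extended to reductive groups, assuming a polarization, in \cite{O2}. For recent existence and nonexistence results in critical cohomology and K-theory, see \cite{COZZ}.

Two questions remain. Which line bundles satisfy the conclusion of the theorem? Which actions admit an attractive bundle? The second is posed in \cite[\S 2.1.7]{O}. We answer both, over $\C$.

\subsubsection{}
The equivariant topology of $\bX$ defines a partial order $\prec$ on the fixed components, which we call \emph{linkage}. It is contained in the usual order $<$ given by the flow. Theorem \ref{t1} says that a line bundle has a unique stable envelope if and only if
\begin{itemize}
\item[(a)] $d_{P'}-d_P$ is positive semidefinite whenever $P'\prec P$, and
\item[(b)] an explicit line bundle of degree $d_{P'}-d_P$ on an abelian variety has no sections whenever $P'<P$.
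\end{itemize}
Condition (b) is decided by the classical theory of theta functions. The main point is that (a) follows from existence alone, so an obstruction to existence cannot vanish by accident when (a) fails.

\subsubsection{}
Theorem \ref{t2} describes the degrees of all line bundles on $\Ell_\bT(\bX)$. There are exactly two constraints. One is linear and is stated in the second equivariant cohomology of fixed loci. The other is the integrality of the periods of a piecewise constant $2$-form on a finite polyhedron.

\subsubsection{}
Here are some consequences, for $\bT=\bA$.
\begin{itemize}
\item The del Pezzo surface of degree $6$ has no attractive bundle, but it has a line bundle with a unique stable envelope.
\item A flag variety has no stable envelope in any line bundle, unless it is a product of projective lines.
\item For smooth projective toric varieties, the obstruction to attractive bundles found in \cite[\S 2.1.8]{O} is the only one.
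\item In general it is not the only one. There are actions for which it vanishes and yet no line bundle has a unique stable envelope.
\item A symplectic action has an attractive bundle if every stabilizer has an odd number of components. No polarization is needed. The assumption on stabilizers cannot be dropped.
\end{itemize}

\subsection{Assumptions}

As in \cite{O}, $\bX$ is a smooth quasi-projective variety over $\C$, a chamber $\fC$ of attracting directions for $\bA$ is fixed, and the union $\bX^+$ of the attracting manifolds is closed. Fixed points need not be isolated and odd cohomology is allowed. We fix an ample $\bT$-equivariant line bundle $L$.

The elliptic curve is any $E=\C/(\Z+\tau\Z)$. Weights are written additively. The letters $\ft,\fa,\fs$ denote the complex Lie algebras of tori $\bT,\bA,\bS$.

\subsection{Attracting manifolds}

\subsubsection{}
The components of $\bX^\bA$ are partially ordered by the relation generated by
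$$
\overline{\Attr(F)}\cap F'\neq\varnothing\quad\Rightarrow\quad F'\le F\,.
$$
Let $\mu_F$ be the $\bA$-weight of $L|_F$. By \cite[Lemma 2.7]{O},
\begin{equation}\label{mu}
F'<F\quad\Rightarrow\quad \mu_{F'}\ne\mu_F\,.
\end{equation}

\subsubsection{}
Let $N_{<0}$ be the repelling part of the normal bundle to $\bX^\bA$. We put
$$
q_F=\sum w^2\,,
$$
where the sum is over the $\bA$-weights of $N_{<0}|_F$. Quadratic forms are identified with symmetric bilinear forms, so that $w^2=w\otimes w$.

\begin{Definition}
The action is \emph{balanced} if, for every subtorus $\bS\subset\bA$, the restriction $q_F|_\fs$ depends only on the component of $\bX^\bS$ containing $F$.
\end{Definition}

This is the vanishing of the obstruction of \cite[\S 2.1.8]{O}. It holds if $\rk\bA=1$, and also if $\bA$ preserves a symplectic form.

\subsection{Equivariant elliptic cohomology}

\subsubsection{}
We use the notation of \cite{O}. The scheme $\Ell_\bT(\bX)$ is finite over $\cE_\bT=\cochar(\bT)\otimes E$. It carries a $\Z/2$-graded sheaf of algebras $\cO^\bullet$, whose even part is the structure sheaf. A vector bundle $V$ has a Thom line bundle $\Theta(V)$ with Euler section $\vartheta(V)$. The K\"ahler bundle $\cU(L,z)$ on $\Ell_\bT(\bX)\times E$ is the pullback of the Poincar\'e bundle on $E\times E$ by $(c_1(L),z)$.

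\subsubsection{}\label{s_exact}
Refine $\le$ to a total order $F_1,F_2,\dots$, and let $\bX_i$ be the complement of $\bigcup_{j\le i}\Attr(F_j)$. By \cite[\S\S 2.5.6--2.5.7]{O}, there are exact sequences
\begin{equation}\label{exact}
0\to\Theta(-N_{<0})\otimes\cO^\bullet_{\Ell_\bT(F_i)}\to
\cO^\bullet_{\Ell_\bT(\bX_{i-1})}\to\cO^\bullet_{\Ell_\bT(\bX_i)}\to0\,.
\end{equation}
The first map is the push-forward from $\Attr(F_i)$. Its composition with restriction to $F_i$ is multiplication by $\vartheta(N_{<0})$.

\subsection{Plan of the paper and sources}

Sections \ref{S2} and \ref{S3} prove Theorems \ref{t1} and \ref{t2} and are independent of each other. Section \ref{S4} contains examples. Standard facts are collected in the Appendix.

The sufficiency part of Theorem \ref{t1} adapts Okounkov's induction. The necessity part uses a rigidity argument like the one for uniqueness in \cite{AO}, applied in the K\"ahler variable. Linkage is modeled on the supports of flow-up classes, as in \cite{GT}. Line bundles on elliptic cohomology attached to classes of degree four appear in \cite{Ando,Rezk}. The period condition of Theorem \ref{t2} is the usual prequantization condition. In the symplectic case it resembles the anomaly cancellation for Coulomb branches \cite{BDFRT,Tel}.

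\section{Stable envelopes for arbitrary line bundles}\label{S2}

\subsection{Classes supported on attracting manifolds}

\subsubsection{}
Fix a point $t$ of $\cE_{\bT/\bA}$ with values in an algebraically closed field $k$. It may be a closed point or the geometric generic point. The fiber $D$ of $\cE_\bT$ over $t$ is a torsor under $\cE_\bA$, and
$$
\Ell_\bT(\bX^\bA)_t=D\times\Ell_{\bT/\bA}(\bX^\bA)_t\,.
$$
The last factor is a finite scheme. Its points will be denoted by $P,P',Q$ and called \emph{fixed components}. They are the components of $\bX^\bT$ when $t$ is generic, and those of $\bX^\bA$ when $t=0$. Each $P$ gives a copy $D_P\subset\Ell_\bT(\bX)_t$ of $D$.

Each $P$ belongs to a component $F$ of $\bX^\bA$, and we write $q_P=q_F$ and $\mu_P=\mu_F$. We write $P'<P$ if $F'<F$, and $P'\le P$ if $P'<P$ or $P'=P$.

\subsubsection{}
Let $\cS$ be \emph{any} line bundle on $\Ell_\bT(\bX)$, and let $\cS_z$ be the restriction of $\cS\otimes\cU(L,z)$ to $\Ell_\bT(\bX)_t\times E$. We regard all sheaves as sheaves on $D\times E$ by push-forward. The words ``for generic $z$'' refer to $D\times\operatorname{Spec}k(E)$.

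On the fixed locus we have a decomposition
$$
\cS_z\otimes\Theta(-N_{<0})\otimes\cO^\bullet_{\Ell_\bT(\bX^\bA)_t}=\bigoplus_P\cG_P\,.
$$
Let $\cL_P$ be the line bundle $\cS_z\otimes\Theta(-N_{<0})$ on $D_P\times E$. The local ring at $P$ is Artinian, so $\cG_P$ is an iterated extension of copies of $\cL_P$. The same holds for its even part, which is nonzero. We put
$$
\cL_{P'P}=\cL_{P'}\otimes\cL_P^{-1}\,,\qquad d_P=\deg\cS|_{D_P}-q_P\,.
$$
Here degrees are forms on $\fa$, see Appendix \ref{A1}. Along $D$, the bundle $\cL_{P'P}$ has degree $d_{P'}-d_P$. If $\cS$ is attractive, all $d_P$ vanish.

\subsubsection{}
Let $\cV\subset\cS_z\otimes\cO^\bullet$ be the kernel of the restriction from $\bX$ to $\bX\setminus\bX^+$, taken over $t$. A section $v$ of $\cV$ has \emph{coordinates}
$$
v_P=v|_P\big/\vartheta(N_{<0})\,.
$$
These are sections of $\cG_P$ with poles along $\Sigma\times E$, where $\Sigma\subset D$ is the locus on which some Chern root of $N_{<0}$ vanishes. Each component of $\Sigma$ is a coset of $\cE_\bS$ for a subtorus $\bS\subset\bA$ of codimension one.

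\begin{Lemma}\label{l_coord}
\textup{(i)} $\cV$ is a vector bundle. Away from $\Sigma\times E$, the coordinates identify it with $\bigoplus\cG_P$.

\textup{(ii)} If $v_Q=0$ for all $Q>P$, then $v_P$ is regular.

\textup{(iii)} Every local section of $\cG_P$ is locally of the form $v_P$, with $v_Q=0$ unless $Q\le P$.
\end{Lemma}

\begin{proof}
Over $t$, the first term of \eqref{exact} is a vector bundle on $D$, and $\vartheta(N_{<0})$ is invertible off $\Sigma$. So the first map of \eqref{exact} remains injective over $t$, and the sequence remains exact.

Let $\cV_i$ be the kernel of the restriction to $\bX_i$. By \eqref{exact}, the coordinates give an isomorphism from $\cV_i/\cV_{i-1}$ to the sum of the $\cG_P$ with $P$ in $F_i$. By descending induction, $\cV_i$ consists of the sections of $\cV$ whose coordinates vanish on all $F_j$ with $j>i$. This proves (i). For (ii), choose a total order in which the components after $F$ are exactly those greater than $F$. For (iii), choose one in which the components before $F$ are exactly those less than $F$.
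\end{proof}

\subsection{Linkage}

\subsubsection{}
For a set $I$ of fixed components, let $\cV_I$ be the sheaf of those $v$ for which $v_Q=0$ whenever $Q\notin I$.

\begin{Definition}
A set $I$ is \emph{saturated} if, for every $P\in I$, the map
$$
\cV_{I\cap\{Q\,\le\, P\}}\to\cG_P\,,\qquad v\mapsto v_P\,,
$$
is a surjection of sheaves.
\end{Definition}

This notion does not depend on $\cS$ or $L$. Indeed, a line bundle on a scheme finite over $D\times E$ is trivial locally on $D\times E$. A trivialization identifies $\cV$, $\cG_P$ and the coordinates with the pullbacks from $D$ of their untwisted versions. By faithful flatness, saturation may also be tested for generic $z$.

\begin{Lemma}
The sets $\{Q\le P\}$ are saturated. Unions and intersections of saturated sets are saturated.
\end{Lemma}

\begin{proof}
The first claim is Lemma \ref{l_coord}(iii), and the claim on unions is clear. Let $I,J$ be saturated and $P\in I\cap J$. Lift a germ $g$ of $\cG_P$ to $v\in\cV_{I\cap\{\le P\}}$ and to $w\in\cV_{J\cap\{\le P\}}$. Fix a total order refining $\le$. If $v\ne w$, let $Q$ be the last component at which they differ. Then $Q<P$, $Q\in I\cup J$, and $(v-w)_Q$ is regular by Lemma \ref{l_coord}(ii). Suppose, for instance, that $Q\in I$. Subtract from $v$ a lift of $(v-w)_Q$ to $\cV_{I\cap\{\le Q\}}$. The last difference now occurs earlier. After finitely many steps $v=w$, and this is the required lift of $g$.
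\end{proof}

\subsubsection{}
\begin{Definition}
Let $J(P)$ be the smallest saturated set containing $P$. We write $P'\prec P$, and call the pair \emph{linked}, if $P'\in J(P)$ and $P'\ne P$.
\end{Definition}

Linkage is a strict partial order contained in $<$. Locally on $D\times E$, choose maps $\ell_Q:\cG_Q\to\cV_{J(Q)}$ with $\ell_Q(g)_Q=g$. Subtracting leading coordinates one at a time gives
\begin{equation}\label{basis}
\cV_I=\bigoplus_{Q\in I}\ell_Q(\cG_Q)\qquad\text{for saturated $I$}\,.
\end{equation}
Globally, a total order refining $\le$ filters $\cV_I$ with quotients $\cG_Q$, $Q\in I$.

\subsubsection{}
In examples, linkage is found from invariant curves.

\begin{Lemma}\label{l_edge}
Let $\bT=\bA$. Suppose two isolated fixed points $P,P'$ are the ends of a one-dimensional orbit with stabilizer $\ker\alpha$. If no repelling weight at $P$ lies in $\Z\alpha$, then $P'\prec P$.
\end{Lemma}

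\begin{proof}
The copies $D_P$ and $D_{P'}$ coincide over $\{\alpha=0\}\subset\cE_\bA$. This subgroup contains a point $e$ at which no repelling weight of $P$ vanishes. If $v_P$ generates $\cG_P$ at $e$, then $v$ is nonzero at the common point of $D_P$ and $D_{P'}$ over $e$. Hence $v_{P'}\ne0$.
\end{proof}

\subsection{Definition of $\Stab$}

\subsubsection{}
\begin{Definition}
A \emph{stable envelope} for $\cS$ is an even map
$$
\Stab:\bigoplus_P\cG_P\to\cV\,,
$$
defined on all of $D$ for generic $z$, such that for $g\in\cG_P$ we have $(\Stab\,g)_P=g$, and $(\Stab\,g)_Q=0$ unless $Q\le P$.
\end{Definition}

By the proof of Lemma \ref{l_coord}, these are the usual axioms. They say that $\Stab\,g$ is supported on $\bigcup_{F'\le F}\Attr(F')$, and that it equals the push-forward from $\Attr(F)$ away from the lower strata.

As in \cite{AO}, we view $\Stab$ as an operator. If $\bX^\bT$ is proper and $t$ is generic, the K\"unneth formula and Poincar\'e duality identify such operators with correspondences, which is the language of \cite{O}.

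\subsubsection{}
\begin{Theorem}\label{t1}
Let $\cS$ be any line bundle on $\Ell_\bT(\bX)$. A stable envelope for $\cS$ exists and is unique if and only if
\begin{itemize}
\item[\textup{(a)}] $d_{P'}-d_P$ is positive semidefinite for all $P'\prec P$, and
\item[\textup{(b)}] $H^0(D,\cL_{P'P})=0$ for generic $z$, for all $P'<P$.
\end{itemize}
Existence alone implies \textup{(a)}. When \textup{(a)} and \textup{(b)} hold, $\Stab$ is regular at every value of $z$ for which no $\cL_{P'P}$ with $P'\prec P$ has a section on $D$.
\end{Theorem}

\subsubsection{}\label{s_b}
By Appendix \ref{A1}, condition (b) fails for a pair exactly when $d_{P'}-d_P$ is positive semidefinite and $\cL_{P'P}$ is trivial along its kernel for generic $z$. In particular, (b) holds for a pair if $\mu_{P'}-\mu_P$ does not vanish on $\ker(d_{P'}-d_P)$, because the restriction to the kernel then varies with $z$.

If $\cS$ is attractive, (a) is trivial and (b) follows from \eqref{mu}. This is the case treated in \cite[Theorem 1]{O}.

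\subsection{Proof of Theorem \ref{t1}}

\subsubsection{}
Assume (a) and (b), and let $P'\prec P$. By Appendix \ref{A1}, a line bundle with semidefinite degree and no sections has no cohomology at all. Let $U\subset E$ be an affine open set over which none of these $\cL_{P'P}$ has a section on a fiber. By (b), such sets exist. Then $\cL_{P'P}$ has no cohomology on $D\times U$, and so
$$
\operatorname{Ext}^1_{D\times U}(\cG_P,\cG_{P'})=0\,.
$$
The kernel of $\cV_{J(P)}\to\cG_P$ is filtered by such $\cG_{P'}$. So this surjection splits over $D\times U$. The splittings form a stable envelope which is regular over $U$.

\subsubsection{}
Suppose two stable envelopes differ on $\cG_P$. Let $P'$ be maximal among the components at which they differ. Then $P'<P$, and Lemma \ref{l_coord}(ii) gives a nonzero regular map $\cG_P\to\cG_{P'}$ for generic $z$. Passing to the quotients of the filtrations, we get a nonzero section of $\cL_{P'P}$. Thus (b) implies uniqueness.

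Conversely, a nonzero section of $\cL_{P'P}$ with $P'<P$ gives a nonzero even map
$$
\varphi:\cG_P\twoheadrightarrow\cL_P\to\cL_{P'}\hookrightarrow\cG_{P'}\,.
$$
If $\Stab$ is a stable envelope, then $\Stab\circ(1+\varphi)$ is a different one. So existence and uniqueness imply (b).

\subsubsection{}\label{s_Q}
It remains to show that existence implies (a). Sums of semidefinite forms are semidefinite, so it suffices to treat a \emph{covering pair}, that is, a pair $P'\prec P$ with no $Q$ such that $P'\prec Q\prec P$.

Let $\cQ$ be the image of $\cV_{J(P)}$ under $v\mapsto(v_P,v_{P'})$. If $Q\in J(P)$ is different from $P$ and $P'$, then $J(Q)$ contains neither of them. So \eqref{basis} gives an exact sequence of vector bundles on $D\times E$,
\begin{equation}\label{Q}
0\to\cG_{P'}\to\cQ\to\cG_P\to0\,.
\end{equation}
It has the rational splitting
$$
s_0(g)=(g,0)\,,
$$
which is regular off $\Sigma\times E$. This splitting is \emph{not} regular on $D$ for generic $z$. Otherwise $J(P)\setminus\{P'\}$ would be saturated, contrary to the minimality of $J(P)$.

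\subsubsection{}
\begin{Lemma}\label{l_key}
Suppose a stable envelope exists, and let $P'\prec P$ be a covering pair. Then $\cL_{P'P}$ has a nonzero section on $D\times\{z_0\}$ for some $z_0\in E(k)$.
\end{Lemma}

\begin{proof}
For generic $z$, the map $\Stab$ is an isomorphism, since it is the identity on the quotients of a filtration. Its inverse, followed by a projection, gives a map
$$
\cV_{J(P)}\to\bigoplus_{Q\in J(P)}\cG_Q\,,
$$
which is an isomorphism for the same reason. Its component in $\cG_P$ is $v\mapsto v_P$, because $P$ is the greatest element of $J(P)$. Hence $\cV_{J(P)}\to\cG_P$ splits for generic $z$. This gives a rational splitting $s$ of \eqref{Q} whose poles lie on finitely many divisors $D\times\{z_0\}$. By Section \ref{s_Q}, $s\ne s_0$.

Suppose $s$ has no poles. Then $s-s_0$ is a regular map $\cG_P\to\cG_{P'}$ on $(D\setminus\Sigma)\times E$. On $\{a\}\times E$, the bundle $\cL_{P'P}$ has degree zero. Its class, as a function of $a$, is a translate of the homomorphism $\mu_{P'}-\mu_P:\cE_\bA\to E$. By \eqref{mu} it is nontrivial for general $a$, and then there are no nonzero maps $\cG_P\to\cG_{P'}$ on $\{a\}\times E$. So $s=s_0$, a contradiction.

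Thus $s$ has a pole along some $D\times\{z_0\}$. Its leading coefficient is a nonzero map $\cG_P\to\cQ$, regular on all of $D\times\{z_0\}$. The composition of $s$ with $\cQ\to\cG_P$ is the identity, which has no pole. So the leading coefficient takes values in $\cG_{P'}$. It induces a nonzero map $\cL_P\to\cL_{P'}$.
\end{proof}

A line bundle with a nonzero section has semidefinite degree. This proves (a) and completes the proof of Theorem \ref{t1}. \qed

\subsection{Balanced actions}

\subsubsection{}
\begin{Lemma}\label{l_wall}
Let $P'\prec P$ be a covering pair. Then $D_P$ and $D_{P'}$ coincide over a coset $K\subset D$ of $\cE_\bS$, for some subtorus $\bS\subset\bA$ of codimension one. Moreover, $P$ and $P'$ belong to the same component of $\bX^\bS$.
\end{Lemma}

\begin{proof}
Let $K$ be a component of $\Sigma$ along which $s_0$ has a pole. Suppose that $D_P$ and $D_{P'}$ are disjoint over the generic point of $K$. Then, over a neighborhood of this point, some function on $\Ell_\bT(\bX)_t$ is invertible on $D_P$ and zero on $D_{P'}$. A high power of it acts invertibly on $\cG_P$, acts by zero on $\cG_{P'}$, and preserves $\cQ$. This makes $s_0$ regular along $K$, a contradiction.

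By the localization theorem, $\Ell_\bT(\bX)$ and $\Ell_\bT(\bX^\bS)$ agree over the generic point of $K$. This gives the last claim.
\end{proof}

For instance, let $\bT=\bA$ and let $\bX$ be projective with finitely many fixed points and invariant curves. By Lemmas \ref{l_edge} and \ref{l_wall}, linkage is then the order generated by the invariant curves.

\subsubsection{}
For balanced actions we obtain a converse to \cite[Theorem 1]{O}.

\begin{Corollary}\label{c_conv}
Suppose the action is balanced and $\cS$ has a unique stable envelope. Then $d_{P'}=d_P$ for all linked pairs.

If, in addition, $\bT=\bA$ and the graph of linked pairs is connected, then $\cS$ is attractive up to a line bundle pulled back from $\cE_\bA$. For $\bT=\bA$, the graph is connected whenever $\bX$ is projective and connected.
\end{Corollary}

\begin{proof}
Take a covering pair, and $K,\bS$ as in Lemma \ref{l_wall}. On $K\times E$, the two factors $\cS_z$ in $\cL_{P'P}$ cancel. So $\cL_{P'P}|_K$ is independent of $z$ and has degree $(q_P-q_{P'})|_\fs=0$. Suppose the semidefinite form $d_{P'}-d_P$ is nonzero. Then its kernel is exactly $\fs$. By Lemma \ref{l_key} and Appendix \ref{A1}, $\cL_{P'P}|_K$ is trivial for $z=z_0$, and hence for all $z$. Then $\cL_{P'P}$ has a section for generic $z$, contrary to (b).

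If $\bT=\bA$ and all $d_P$ are equal, twisting by the pullback of $\cL_P^{-1}|_{z=0}$ makes $\cS$ attractive.

Finally, let $\bX$ be projective and connected. The untwisted $\cV$ is then $\cO^\bullet$. If the graph were disconnected, \eqref{basis} would split the even part of its stalk at the origin into two nonzero ideals. This is impossible, as that stalk is a local ring.
\end{proof}

\section{Line bundles on $\Ell_\bT(\bX)$}\label{S3}

\subsection{Sheets and degrees}

\subsubsection{}
Let $\cZ$ be the space of complex points of $\Ell_\bT(\bX)$. Its points are the pairs $(e,Y)$, where $e\in\cE_\bT$ and $Y$ is a component of the fixed locus $\bX^e$, see Appendix \ref{A2}.

A \emph{coset} is a subvariety $K=e+\cE_\bS$, where $\bS\subset\bT$ is a subtorus. We write $\fk=\fs$ and $\bX^K=\bX^e\cap\bX^\bS$. A \emph{sheet} is a pair $(K,Y)$, where $Y$ is a component of $\bX^K$. It defines an embedding $K\to\cZ$. We say that $(K,Y)$ is contained in $(K',Y')$ if $K\subset K'$ and $Y'\subset Y$.

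A line bundle on $\Ell_\bT(\bX)$ has a degree $b_{K,Y}$ on each sheet. It is a form on $\fk$ in the sense of Appendix \ref{A1}. We call the family $b=(b_{K,Y})$ the \emph{degree} of the bundle. The bundle is attractive when
\begin{equation}\label{attr}
b_{K,Y}=q_F\quad\text{for all cosets $K$ of $\cE_\bA$ and all $Y\subset F$}\,.
\end{equation}

\subsubsection{}
There are finitely many stabilizers $\Gamma\subset\bT$ of points of $\bX$. Triangulate $\cE_\bT$ by affine simplices so that all the subgroups $\cE_\Gamma$ are subcomplexes. On an open simplex $\sigma$, the locus $\bX^e$ is constant and equals $\bX^{K_\sigma}$, where $K_\sigma$ is the smallest coset containing $\sigma$.

After a barycentric subdivision, the pairs $(\sigma,Y)$, with $Y$ a component of $\bX^{K_\sigma}$, triangulate $\cZ$. The simplex $(\sigma,Y)$ lies in the sheet $(K_\sigma,Y)$. Every sheet is contained in one which is a subcomplex.

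A family of forms $b$ compatible with inclusions of sheets defines, by \eqref{omega}, a constant $2$-form $\omega_b$ on each simplex. Its integrals over triangles form a cocycle. The \emph{periods} of $\omega_b$ are the values of this cocycle on $H_2(\cZ,\Z)$.

\subsubsection{}
Suppose $\bS$ acts trivially on a connected variety $Y$. A class $\gamma\in H^2_\bT(Y,\C)$ restricts to an element of $H^2_\bS(\mathrm{pt},\C)=\fs^*$. We denote its value on $\xi\in\fs$ by $\langle\gamma,\xi\rangle$.

\begin{Theorem}\label{t2}
A family of forms $b=(b_{K,Y})$ is the degree of a line bundle on $\Ell_\bT(\bX)$ if and only if the following two conditions hold.
\begin{itemize}
\item[\textup{(c)}] There are linear maps $\beta_K:\fk\to H^2_\bT(\bX^K,\C)$ such that, for $\xi,\eta\in\fk$ and $K\subset K'$,
$$
b_{K,Y}(\xi,\eta)=\langle\beta_K(\eta)|_Y,\xi\rangle\,,\qquad
\beta_K(\eta)|_{\bX^{K'}}=\beta_{K'}(\eta)\,.
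$$
\item[\textup{(d)}] The periods of $\omega_b$ are integers.
\end{itemize}
In particular, an attractive line bundle exists if and only if some family $b$ satisfies \eqref{attr}, \textup{(c)} and \textup{(d)}.
\end{Theorem}

Condition (c) makes $b$ compatible with inclusions of sheets, so (d) is meaningful. Only finitely many cosets matter, namely $\cE_\bT$ and the components of intersections of the subgroups $\cE_\Gamma$. Every other coset lies in one of these with the same fixed locus.

\subsection{Proof of Theorem \ref{t2}}

\subsubsection{}
Let $\cS$ have degree $b$, and fix a sheet $(K,Y)$. Let $f$ be a holomorphic function on an open subset of $\Ell_\bT(\bX)$. At a point $e$ of the sheet, expand $f$ as in \eqref{stalk} and restrict the coefficients to $Y$. Denote the terms of cohomological degree $0$ and $2$ by
$$
f_0(e)\in\C\,,\qquad f_2(e)\in H^2_\bT(Y,\C)\,.
$$
By \eqref{germ}, both are holomorphic in $e\in K$, and
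\begin{equation}\label{jet}
(fg)_2=f_0g_2+g_0f_2\,,\qquad\langle f_2,\xi\rangle=\partial_\xi f_0\quad(\xi\in\fk)\,.
\end{equation}

Apply this to the transition functions $g$ of $\cS$. By the first identity, the ratios $g_2/g_0$ form an additive \v Cech cocycle on $K$. Its class lies in
$$
H^1(K,\cO_K)\otimes H^2_\bT(Y,\C)=\Hom(\fk,H^2_\bT(Y,\C))\,,
$$
where $\lambda\in\fk^*$ is identified with the Dolbeault class $\lambda(d\bar\zeta)$. By the second identity, pairing the cocycle with $\xi$ gives $\partial_\xi\log g_0$. This is the contraction with $\xi$ of the Atiyah class of $\cS|_K$, which is a universal nonzero multiple of $b_{K,Y}(\xi,d\bar\zeta)$. Dividing by this constant defines $\beta_K$ on $Y$. The construction commutes with inclusions of sheets, so (c) holds.

\subsubsection{}\label{s_hol}
On each sheet, $\cS$ has a Hermitian metric with translation-invariant curvature. It is unique up to a constant factor. Its Chern connection is therefore canonical, and these connections are compatible with inclusions of sheets. Their Chern form is $\omega_b$.

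Whenever the simplices of $\cZ$ carry line bundles with connections, compatible with restriction to faces, the Chern form $\omega$ has integer periods. Indeed, $\exp(2\pi i\int_\sigma\omega)$ is the holonomy around the boundary of a triangle $\sigma$, and in the product over a $2$-cycle the parallel transports along the edges cancel. This proves (d).

\subsubsection{}
Conversely, assume (c) and (d). Let $p$ be a point of an open simplex $(\sigma,Y)$, and let $\gamma\in H^2_\bT(Y,\C)$. By \eqref{germ}, there is a holomorphic function $\gamma_p$ on the open star of the simplex whose germ at $p'=(e',Y')$ is
$$
\gamma|_{Y'}+\langle\gamma|_{Y'},p'-p\rangle\,.
$$
The vector $p'-p$ is measured inside a simplex containing both points.

Cover $\cZ$ by the open stars of the vertices. For an edge $ij$, let $p_{ij}$ be its midpoint and $\delta_{ij}$ its vector. The tangent space to its coset is stable under complex conjugation, so it contains $\bar\delta_{ij}$. On the star of the edge, define
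$$
f_{ij}=\beta(\bar\delta_{ij})_{p_{ij}}\,,\qquad f_{ji}=-f_{ij}\,.
$$

Let $p'$ be a point in the star of a triangle $\sigma=(012)$. In the germ of $f_{01}+f_{12}+f_{20}$ at $p'$, the terms of degree two cancel. This is because the maps $\beta$ are linear and compatible, and $\bar\delta_{01}+\bar\delta_{12}+\bar\delta_{20}=0$. By Stokes' theorem, the remaining constant is
\begin{equation}\label{stokes}
\sum_{ij}b(p'-p_{ij},\bar\delta_{ij})
=-\oint_{\partial\sigma}b(\zeta-p',d\bar\zeta)
=2i\im\tau\int_\sigma\omega_b\,.
\end{equation}

\subsubsection{}
We have $H^2(\cZ,\R/\Z)=\Hom(H_2(\cZ,\Z),\R/\Z)$. So by (d) there are a real cochain $r$ and an integer cocycle $n$ with
$$
\int_{(012)}\omega_b=r_{01}+r_{12}+r_{20}+n_{012}\,.
$$
By \eqref{stokes}, the holomorphic cochain
$$
h_{ij}=\frac{f_{ij}}{2i\im\tau}-r_{ij}
$$
has coboundary $n$. Therefore $\exp(2\pi i\,h_{ij})$ is a cocycle of invertible functions. It defines a line bundle whose Chern class is $[n]$, which equals $[\omega_b]$ over $\R$. This bundle has degree $b$ on the sheets which are subcomplexes, and hence on all sheets. It is algebraic by GAGA, since $\Ell_\bT(\bX)$ is projective. \qed

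\subsection{Special cases}

\subsubsection{}
The denominators of the periods are controlled by the stabilizers.

\begin{Proposition}\label{p_stab}
Let $b$ be compatible with inclusions of sheets. Suppose that each $b_{e+\cE_\bS,Y}$ is symmetric, is integer valued on $\cochar(\bS)$, and depends only on $\bS$ and on the component of $\bX^\bS$ containing $Y$. If $m$ annihilates the component groups of all stabilizers, then $m^2\omega_b$ has integer periods.
\end{Proposition}

\begin{proof}
Let $(\sigma,Y)$ be a simplex. Let $\Gamma$ be the generic stabilizer on the irreducible variety $Y$, and let $\bS$ be its identity component. Then $\sigma\subset\cE_\Gamma$, so multiplication by $m$ maps $\sigma$ to $\cE_\bS$.

Take the form on $\fs$ attached to the component of $\bX^\bS$ containing $Y$. Pull back to $\sigma$ the line bundle with connection which Appendix \ref{A1} assigns to this form. The result has Chern form $m^2\omega_b$. On a face of the simplex, $Y$ grows, $\bS$ shrinks, and the form is replaced by its restriction. So these bundles are compatible, and Section \ref{s_hol} applies.
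\end{proof}

\begin{Corollary}\label{c_symp}
Suppose $\bT$ preserves a symplectic form on $\bX$ and every stabilizer has an odd number of components. Then some line bundle is attractive for all chambers.
\end{Corollary}

\begin{proof}
Let $b$ be one half of the degree of $\Theta(T\bX)$. The nonzero weights of any subtorus on $T\bX$ come in opposite pairs. So $b$ satisfies \eqref{attr} and the hypotheses of Proposition \ref{p_stab}. By Theorem \ref{t2}, applied to $\Theta(T\bX)$, condition (c) holds and $2\omega_b$ has integer periods. The same is true of $m^2\omega_b$ for some odd $m$. This gives (d).
\end{proof}

\subsubsection{}\label{s_finite}
Suppose that $\bX^\bT$ is finite, that $\bX$ has no odd rational cohomology, and that every component of every $\bX^e$ meets $\bX^\bT$. This holds for projective varieties, and for equivariant vector bundles over them, whenever $\bX^\bT$ is finite. Every sheet then lies in a sheet $(\cE_\bT,P)$ with $P\in\bX^\bT$. So a degree is determined by one form $b_P$ on $\ft$ for each fixed point.

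\begin{Corollary}\label{c_finite}
In this situation, \textup{(c)} is equivalent to the following condition.
\begin{itemize}
\item[\textup{(c$'$)}] For every subtorus $\bS\subset\bT$ of codimension one and every $\eta\in\fs$, some class in $H^2_\bT(\bX^\bS,\C)$ restricts to $b_P(\,\cdot\,,\eta)$ at each fixed point $P$.
\end{itemize}
Suppose, moreover, that $\bX$ is projective, has finitely many invariant curves, and has connected stabilizers. Then integral symmetric forms $b_P$ are the degree of a line bundle if and only if $b_P=b_{P'}$ on $\ker\alpha\subset\ft$ for each invariant curve $PP'$ of weight $\alpha$.
\end{Corollary}

\begin{proof}
Clearly (c) implies (c$'$). Conversely, let $\bS$ be any subtorus. By localization, $\bX^\bS$ has no odd cohomology. By the Chang--Skjelbred lemma \cite{CS}, $H_\bT(\bX^\bS)$ embeds in $H_\bT(\bX^\bT)$, and its image is the intersection of the images of $H_\bT(\bX^{\bS'})$ over the subtori $\bS'\supset\bS$ of codimension one. So (c$'$) gives unique classes $\beta_{\cE_\bS}(\eta)$ with the prescribed restrictions. By uniqueness, they are linear in $\eta$ and compatible. For a coset $K$ of $\cE_\bS$, define $\beta_K$ by restriction to $\bX^K\subset\bX^\bS$.

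In the second statement, the components of $\bX^\bS$ in (c$'$) are points and projective lines. So (c$'$) is the stated condition. Condition (d) holds by Proposition \ref{p_stab} with $m=1$.
\end{proof}

In particular, a smooth projective toric variety, with $\bA=\bT$ its dense torus, has an attractive bundle if and only if it is balanced.

\section{Examples}\label{S4}

Throughout this section $\bT=\bA$.

\subsection{Unbalanced actions}

\subsubsection{Example}
Let $\bX$ be the toric del Pezzo surface of degree $6$. Its invariant curves form two chains
$$
P_0\xrightarrow{\ u\ }P_1\xrightarrow{u+v}P_2\xrightarrow{\ v\ }P_3\,,\qquad
P_0\xrightarrow{\ v\ }P_1'\xrightarrow{u+v}P_2'\xrightarrow{\ u\ }P_3\,.
$$
Here $u,v$ is a basis of characters, positive on $\fC$. The labels are the weights of the curves, and the arrows point down the order. Consider the following forms.
$$
\begin{array}{c|ccccc}
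 & P_0&P_1&P_1'&P_2,\ P_2'&P_3\\ \hline
q&0&u^2&v^2&(u+v)^2&u^2+v^2\\
d&0&0&0&u^2&u^2
\end{array}
$$
The forms $q_{P_1}$ and $q_{P_2}$ differ on $u+v=0$, so there is no attractive bundle. The forms $q+d$ do agree across all six curves. By Corollary \ref{c_finite}, they are the degree of a line bundle $\cS$.

For $P'<P$, the difference $d_{P'}-d_P$ is $0$ or $u^2$, so (a) holds. Up to sign, $\mu_{P'}-\mu_P$ is a positive combination of the labels on a path from $P$ to $P'$. If the difference is $u^2$, the path contains a label $u+v$, and so $\mu_{P'}-\mu_P$ is nonzero on the kernel $u=0$. By Section \ref{s_b}, (b) holds. Hence $\cS$ has a unique stable envelope.

\subsubsection{Example}
Let $\bX$ be a flag variety of a semisimple group with maximal torus $\bA$. Suppose that some line bundle has a stable envelope, unique or not.

The greatest fixed point $P$ has $q_P=0$. It is joined by invariant curves to $\dim\bX$ distinct fixed points $P'$, and $P'\prec P$ by Lemma \ref{l_edge}. If such a curve has weight $\alpha$, then $d_{P'}-d_P=-q_{P'}$ on $\ker\alpha$. By (a), every repelling weight at $P'$ is proportional to $\alpha$. The tangent weights are pairwise independent, so $\Attr(P')$ has codimension one.

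Thus the Picard rank of $\bX$ is at least $\dim\bX$. This means that all positive roots outside the Levi subgroup are simple, so $\bX$ is a product of projective lines.

\subsection{Balanced actions without attractive bundles}

In the next two examples $\bA$ has rank two, with a basis $u,v$ of characters. It acts on $\C^n$ with weights $a_1,\dots,a_n$. At the fixed point $P_j\in\bP^{n-1}$, the tangent weights are $a_i-a_j$, and $\cO(-1)$ has weight $a_j$.

\subsubsection{Example}
Here (c) fails. Take $(a_1,\dots,a_4)=(0,u,v,2v)$ and the chamber $0<u<v$. Let $\bX$ be the total space of $\cO_{\bP^3}(-2)$, with fiber weight $2a_j-u-v$ at $P_j$. It is proper over an affine variety, so $\bX^+$ is closed. The fiber is repelling at $P_1$ and $P_2$ only, and
$$
q_{P_j}-\sum_{i\le3}(a_j-a_i)^2=
\begin{cases}2uv\,,&j=1\,,\\0\,,&j=2,3,4\,.\end{cases}
$$
The subtracted term is the degree of a Thom bundle. The point $P_1$ shares a component of $\bX^\bS$ with another fixed point only if $u$ or $v$ vanishes on $\fs$. So the action is balanced.

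If there were an attractive bundle, the right-hand side would be a degree. Take $\bS=\ker v$ and $\eta\in\fs$ with $u(\eta)=1$. The plane through $P_1,P_3,P_4$ lies in $\bX^\bS$. Condition (c$'$) asks for a class on it with restrictions $(v,0,0)$. But the restrictions of any class in $H^2_\bA(\bP^2)$ have the form $(w,w+cv,w+2cv)$. So no attractive bundle exists.

The only repelling weight at $P_1$ is $-u-v$. By Lemma \ref{l_edge}, $P_1$ is linked to all other fixed points. By Corollary \ref{c_conv}, no line bundle has a unique stable envelope.

\subsubsection{Example}
Here (c) holds and (d) fails. Take $(a_1,a_2,a_3)=(-5u,0,5v)$ and the chamber $u,v>0$. Let $\bX$ be the total space of $\cO_{\bP^2}(-1)^{\oplus2}$, with fiber weights $a_j+2u$ and $a_j-v$. It is again proper over an affine variety. The repelling weights at the three fixed points are
$$
\{-3u,\,-5u-v\}\,,\qquad\{-5u,\,-v\}\,,\qquad\{-5u-5v,\,-5v\}\,.
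$$
Therefore
$$
q_{P_j}=(a_j+5u)^2+(a_j-v)^2+\tfrac{9}{25}\,a_j^2\,.
$$
This is a rational combination of degrees of Thom bundles. So (c) holds, and in particular the action is balanced. We have
$$
\cZ=\{(u,v,x)\in E^3\ :\ x\in\{-5u,0,5v\}\}\,.
$$
Modulo integers, the period of $\omega_q$ on a cycle is $\frac9{25}$ times the degree of $x$ on that cycle.

Choose three maps $f_i:\R/\Z\to\R/\Z$ of degree one which vanish outside pairwise disjoint arcs. Define $g_i:E\to E$ by $g_i(y+\tau y')=f_i(y)+\tau f_i(y')$. At each point of $E$, at least one $g_i$ vanishes. The differences $g_i-g_j$ lift to maps $E\to\C$, and so can be divided by $5$. The formulas
$$
u=\tfrac15(g_1-g_2)\,,\qquad v=\tfrac15(g_2-g_3)\,,\qquad x=g_2
$$
define a cycle $E\to\cZ$ on which $x$ has degree one. So (d) fails, and there is no attractive bundle.

By Lemma \ref{l_edge}, $P_1$ is linked to $P_2$ and $P_3$. So again no line bundle has a unique stable envelope.

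\subsubsection{Example}
Condition (d) can fail for a symplectic action. Let $G=Sp(4)$, with maximal torus $\bA$ and standard characters $a_1,a_2$. Let $H=Sp(2)\times Sp(2)$ act on $\C^2$ through the first factor. The symplectic reduction of $T^*G\times\C^2$ by $H$ is the smooth affine variety
$$
\bX=G\times_H(\mathfrak h^\perp\oplus\C^2)\,.
$$
Put $u=a_1+a_2$ and $v=a_1-a_2$. Equivariantly for the compact torus, $\bX$ retracts to the unit sphere $S^4$ in $\R\oplus\C_u\oplus\C_v$. So $\cZ$ consists of two copies of $\cE_\bA$, glued along $\{u=0\}\cup\{v=0\}$.

For every chamber, the forms $q$ at the two fixed points differ by $a_1^2-a_2^2=uv$. The boundary of the square
$$
\{u\in[0,1],\ v\in[0,1]\,\tau\}\subset\fa
$$
maps to the gluing locus. Two copies of the square thus form a sphere in $\cZ$. By \eqref{omega}, its period is $\pm\frac12$. So there is no attractive bundle, and the assumption on stabilizers in Corollary \ref{c_symp} is needed.

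\appendix

\section{Standard facts}

\subsection{Line bundles on abelian varieties}\label{A1}

\subsubsection{}
Let $\zeta$ be the linear coordinate on $\fs=\cochar(\bS)\otimes\C$, and let a bar denote conjugation in the second factor. By a \emph{form} we mean a complex bilinear form $b$ on $\fs$ such that $b(\xi,\bar\eta)$ is Hermitian. Semidefiniteness and kernels refer to this Hermitian form.

The degree of a line bundle $\cL$ on a coset of $\cE_\bS$ is the form $b$ for which $c_1(\cL)$ is represented by
\begin{equation}\label{omega}
\omega_b=\frac{i}{2\im\tau}\sum b_{jl}\,d\zeta_j\wedge d\bar\zeta_l\,.
\end{equation}
The bundle $\Theta(w)$ has degree $w^2$. If $E$ has no complex multiplication, all degrees are symmetric and integral.

\subsubsection{}
Let $R$ be the abelian subvariety tangent to the kernel of $b$. We use the following two facts \cite[Chapter 3]{BL}.
\begin{itemize}
\item $H^0(\cL)\ne0$ if and only if $b$ is positive semidefinite and $\cL|_R$ is trivial.
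\item If $\cL|_R$ is nontrivial, then $H^i(\cL)=0$ for all $i$.
\end{itemize}
Here $R$ may be replaced by any of its cosets. By the Lefschetz principle, both facts hold over any algebraically closed field of characteristic zero.

\subsubsection{}
Let $b$ be symmetric and integral. The Appell--Humbert construction \cite[Chapter 2]{BL}, with Hermitian form $b(\xi,\bar\eta)/\im\tau$ and semicharacter
$$
\chi(\lambda+\tau\lambda')=(-1)^{b(\lambda,\lambda')}\,,\qquad\lambda,\lambda'\in\cochar(\bS)\,,
$$
gives a line bundle on $\cE_\bS$ with a connection whose Chern form is $\omega_b$. It is defined by explicit factors of automorphy, so its formation commutes with restriction to subtori.

\subsection{Grojnowski's model}\label{A2}

We recall the description of $\Ell_\bT(\bX)$ from \cite{Groj}, see also \cite[Section 3]{Spong}.

The basis $1,\tau$ identifies a point $e\in\cE_\bT$ with a pair of elements of the compact form of $\bT$. Their common fixed locus is $\bX^e$. For a subgroup $\Gamma\subset\bT$, the subgroup $\cE_\Gamma$ consists of the pairs lying in $\Gamma$.

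The points of $\Ell_\bT(\bX)$ over $e$ correspond to the components $Y$ of $\bX^e$. The analytic local ring at $(e,Y)$ is
\begin{equation}\label{stalk}
H^{\mathrm{even}}_\bT(Y,\C)\otimes_{\C[\ft]}\cO^{\mathrm{an}}_{\ft,0}\,.
\end{equation}
At a nearby point $(e+\delta,Y')$ we have $Y'\subset Y$, and $\delta\in\fs$ for some subtorus $\bS$ acting trivially on $Y'$. A function with germ $f$ at $(e,Y)$ has germ
\begin{equation}\label{germ}
\exp(\partial_\delta)\,\bigl(f|_{Y'}\bigr)
\end{equation}
at $(e+\delta,Y')$. Here $\exp(\partial_\delta)$ is translation by $\delta$ in the second factor of
$$
H_\bT(Y')=H_{\bT/\bS}(Y')\otimes_{\C[\ft/\fs]}\C[\ft]\,.
$$
For a class $\gamma$ of degree two, $\partial_\delta\gamma=\langle\gamma,\delta\rangle$.

\end{document}
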